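\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\N{\mathbb N}\def\Z{\mathbb Z}
\def\h{\mathfrak h}\def\HH{\mathcal H}

\begin{document}
\title[The optimal Ul'yanov inequality]{The optimal Ul'yanov inequality between rearrangement-invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X,Y$ be arbitrary rearrangement-invariant Banach function spaces on $\R^n$, and let $\alpha,\beta>0$. We determine, up to constants, the largest value of $\omega_\alpha(f,\delta)_Y$ compatible with a given majorant of $\omega_\beta(f,\cdot)_X$. The answer is an extremal problem for Haar series on the half-line. As applications, we characterize the pairs $(X,Y)$ satisfying the sharp Ul'yanov inequality, find its optimal target for weighted Lorentz spaces, and obtain an explicit two-sided formula for Lorentz--Karamata spaces.
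\end{abstract}
\maketitle

\section{Introduction}
An Ul'yanov inequality estimates a modulus of smoothness in one metric by a modulus of smoothness in another. Gogatishvili, Opic, Tikhonov and Trebels \cite{GOTT} derived such inequalities in rearrangement-invariant (r.i.) spaces from suitable embeddings. Our aim is to find the best possible inequality, with no assumptions on the spaces or the orders.

Subsection 1.1 recalls earlier work and Subsection 1.2 states the results. Sections 2 and 3 contain the tools, and the main theorem is proved in Section 4. Weighted Lorentz spaces and Lorentz--Karamata spaces are treated in Sections 5 and 6.

\subsection{Some known results}
For $f\in L_1(\R^n)+L_\infty(\R^n)$, $\beta>0$ and an r.i. space $X$, put
\begin{equation}\label{mod}
\omega_\beta(f,t)_X=\sup_{|h|\le t}\|\Delta_h^\beta f\|_X\in[0,\infty],\qquad
\Delta_h^\beta f=\sum_{\nu\ge0}(-1)^\nu\binom\beta\nu f(\cdot+\nu h).
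\end{equation}
The \emph{sharp Ul'yanov inequality} is the estimate
\begin{equation}\label{sharp}
\omega_\kappa(f,\delta)_Y\lesssim\Big(\int_0^\delta\big[t^{-\sigma}\omega_{\kappa+\sigma}(f,t)_X\big]^s\frac{dt}t\Big)^{1/s}.
\end{equation}
For $X=L_p$, $Y=L_q$, $1<p<q=s<\infty$ and $\sigma=n/p-n/q$, this refinement of \cite{U} is due to Simonov and Tikhonov \cite{ST} and to Trebels \cite{T}. Lebesgue spaces with general orders are studied in \cite{KT,DT}, and Lorentz--Zygmund spaces in \cite{GOTT14,D}. For the related problem of embedding generalized Besov spaces into r.i. spaces, see \cite{GK}.

The results closest to ours are those of \cite{GOTT}. Theorem 4.3 there gives an Ul'yanov inequality for $K$-functionals provided that three embeddings hold. Corollary 5.10 gives \eqref{sharp} with $s=r$ for $X=\Lambda_r(w)$ and a certain space $Y=\Gamma_r(\nu)$, assuming
\begin{equation}\label{old}
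\kappa,\sigma\in\N,\qquad \kappa+\sigma<n,\qquad w\in B_r\cap B^*_{r(\kappa+\sigma-1)/n}.
\end{equation}
Theorem 6.7 treats Lorentz--Karamata spaces. It requires that the orders differ by $n/p-n/q$, that the second indices satisfy $r\le s$, and that the quotient of the slowly varying factors be monotone.

\subsection{Inequalities for moduli of smoothness on r.i. spaces}
Fix r.i. spaces $X,Y$, orders $\alpha,\beta>0$ and a function $\omega:(0,\infty)\to[0,\infty)$. The best possible right-hand side of an Ul'yanov inequality is
\[
U(\delta)=\sup\{\omega_\alpha(f,\delta)_Y:\ f\in X,\ \omega_\beta(f,t)_X\le\omega(t)\text{ for all }t>0\}.
\]
Norms of functions on $(0,\infty)$ are taken in the representation spaces, and $\varphi_X$ is the fundamental function of $X$. For a dyadic interval $I\subset(0,\infty)$, let $\h_I$ be the Haar function, equal to $1$ on the left half of $I$ and to $-1$ on the right half. Let $\HH_m$ be the linear span of $\{\h_I:|I|=2^{-m}\}$. For $j\in\Z$ write
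\[
\tau_j=2^{-jn},\qquad\chi_j=\chi_{(0,\tau_j)},\qquad\lambda_j=\min(1,2^j\delta)^\alpha .
\]
A finite sequence $d_j\in\HH_{jn}$ is called \emph{admissible} if
\[
\Big\|\sum_j\min(1,2^jt)^\beta d_j^*\Big\|_X\le\omega(t)\quad\text{for all }t>0.
\]
Put
\[
M(\delta)=\sup\Big\{\Big\|\sum_j\lambda_jd_j\Big\|_Y:\ (d_j)\text{ admissible}\Big\}.
\]
The case $n=1$, $\beta\in\N$, $\beta-1<\alpha<\beta$ is called \emph{exceptional}. In this case put
\[
N(\delta)=\sup\Big\|\sum_{j\le i,\ 2^i\delta\le1}\lambda_i2^{(j-i)\beta}g_j^{**}(\tau_i)\chi_i\Big\|_Y,
\]
where $(g_j)$ runs over finite sequences with $\sum_j\min(1,2^jt)^\beta\|g_j\|_X\le\omega(t)$ for all $t>0$. In all other cases put $N(\delta)=0$.

\begin{theorem}\label{main}
For all r.i. spaces $X,Y$ on $\R^n$, all $\alpha,\beta,\delta>0$ and all $\omega$,
\[
U(\delta)\approx M(\delta)+N(\delta),
\]
with constants depending only on $n,\alpha,\beta$. If $g\mapsto g^{**}$ is bounded on $X$, then $N(\delta)$ may be omitted, the constants then depending also on $X$.
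\end{theorem}

This yields a criterion for \eqref{sharp}, similar to the reduction principle for Sobolev embeddings \cite{KP}. For $g\ge0$ let
\[
H_\sigma g(t)=\int_t^\infty u^{\sigma/n}g(u)\frac{du}u .
\]

\begin{theorem}\label{crit}
Let $X,Y$ be r.i. spaces, $\kappa,\sigma>0$ and $1\le s\le\infty$. Inequality \eqref{sharp} holds for all $f\in X$ and $\delta>0$ if and only if, for all $g\ge0$,
\[
{\rm(i)}\ \ \|H_\sigma g\|_Y\lesssim\|g\|_X,\qquad\quad
{\rm(ii)}\ \ \|H_\sigma g\|_Y\lesssim\|\varphi_Xg\|_{L_s(du/u)} .
\]
If $n=1$, $\kappa+\sigma\in\N$ and $\sigma<1$, then $H_\sigma g$ in {\rm(i)} is to be replaced by $H_\sigma(g^{**})$.
\end{theorem}

Recall that $\|f\|_{\Lambda_r(w)}^r=\int_0^\infty(f^*)^rw$. For $1<r<\infty$, the condition $w\in B_r$ is equivalent to the boundedness of $g\mapsto g^{**}$ on $\Lambda_r(w)$, and also to $\Lambda_r(w)$ being an r.i. space after renorming \cite[Lemma 5.1]{GOTT}. No other part of \eqref{old} is needed.

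\begin{corollary}\label{lor}
Let $1<r<\infty$, $w\in B_r$, $X=\Lambda_r(w)$ and $\kappa,\sigma>0$. Then \eqref{sharp} holds with $s=r$ if and only if $H_\sigma:X\to Y$ is bounded. Such r.i. spaces $Y$ exist if and only if $t^{\sigma/n}\min(1,1/t)\in X'$, and the smallest one is given by $\|g\|_{Y'}=\|t^{\sigma/n}g^{**}(t)\|_{X'}$.
\end{corollary}

For a slowly varying function $b$, the Lorentz--Karamata space $L_{p,r;b}$ is defined by the functional $\|t^{1/p}b(t)f^*(t)\|_{L_r(dt/t)}$.

\begin{theorem}\label{LK}
Let $X=L_{p,r;b_0}$ and $Y=L_{q,s;b_1}$, where $1<p<q<\infty$, $1\le r,s\le\infty$, and $b_0,b_1$ are slowly varying. Put
\[
\sigma=n/p-n/q,\qquad b(u)=b_1(u^n)/b_0(u^n),\qquad1/\rho=(1/s-1/r)_+ .
\]
Let $\alpha,\beta>0$, and let $\omega>0$ be non-decreasing with $t^{-\beta}\omega(t)$ non-increasing. Then, uniformly in $\omega$ and $\delta$,
\begin{equation}\label{LK1}
U(\delta)\approx\Big\|\,y\,\big\|u^{\beta-\sigma}b(u)\min(1,\delta/u)^\alpha\chi_{\{\omega(u)>yu^\beta\}}\big\|_{L_\rho(du/u)}\Big\|_{L_s(dy/y)} .
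\end{equation}
In particular, if $\beta=\alpha+\sigma$ and $s<\infty$, then
\begin{equation}\label{LK2}
U(\delta)^s\approx\int_0^\delta[t^{-\sigma}b(t)\omega(t)]^s\frac{dt}t
+\delta^{\alpha s}\int_{(\delta,\infty)}[t^{-\beta}\omega(t)]^s\,d\big(\|b\|^s_{L_\rho((\delta,t),du/u)}\big).
\end{equation}
\end{theorem}

If $r\le s$ and $b$ is non-increasing, the last term vanishes. This recovers \cite[Theorem 6.7]{GOTT} and shows that it is exact for every such majorant. If $r>s$ and $b=1$, the last measure is a multiple of $(\log(t/\delta))^{-s/r}dt/t$.

\begin{remark}
(a) The cancellation in $M(\delta)$ is essential. Take $X=Y=L_p$, $1<p<\infty$, $\alpha<\beta$ and $\omega(t)=\min(t,1)^\alpha$. For small $\delta$, Paley's inequality gives $M(\delta)\approx\delta^\alpha|\log\delta|^{1/\min(p,2)}$, in agreement with Timan's form of the Marchaud inequality. Replacing $d_j$ by $d_j^*$ would give $\delta^\alpha|\log\delta|$.

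(b) The supremum in \eqref{mod} includes both $h$ and $-h$. For $\beta\notin\N$ it therefore controls both one-sided derivatives, which in $L_1$ is more than the $K$-functional of a single Weyl derivative does. This should be kept in mind when comparing Theorem \ref{crit} with the logarithmic factors stated for $p=1$ in \cite{KT,GOTT}.

(c) We work at a fixed $\delta$. Inequalities of Kolyada's type \cite{K88}, which involve several values of $\delta$ for the same function, are not characterized here.
\end{remark}

\section{Notation and preliminaries}
R.i. spaces are Banach function spaces in the sense of \cite{BS}; in particular, they have the Fatou property. We write $u\prec v$ if $u^{**}\le v^{**}$, where $u^{**}(t)=\frac1t\int_0^tu^*$. The following facts from \cite{BS} are used freely:
\begin{itemize}
\item $u\prec v$ implies $\|u\|_X\le\|v\|_X$, and $u^{**}(t)\varphi_X(t)\le\|u\|_X$;
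\item $u_j\prec v_j$ implies $\sum u_j\prec\sum v_j^*$;
\item $Tu\prec Cu$ if $T$ is sublinear and bounded on $L_1$ and $L_\infty$.
\end{itemize}
In Sections 2--4 constants depend only on $n,\alpha,\beta$, unless stated otherwise. The integer $J$ is defined by $2^J\delta\le1<2^{J+1}\delta$. For a kernel $K$ we put $K_{(j)}=2^{jn}K(2^j\cdot)$.

Fix a smooth radial function $\eta$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge3/2$. Let $V_j$ be the multiplier with symbol $\eta(2^{-j}\xi)$, and let $f_j=V_jf-V_{j-1}f$. For $|e|=1$, let $\partial_e^\beta$ have the symbol $(-ie\cdot\xi)^\beta$. The kernel of $\partial_e^\beta V_0$ is integrable, because a smooth truncation of $(-iu)^\beta$ lies in $W_p^1(\R)$ for some $p\in(1,2]$.

Let $\mathcal P$ consist of the monomials of degree $\beta$ if $\beta\in\N$, and of the functions $(\pm\xi_k)_+^\beta$, $1\le k\le n$, otherwise. Each $P\in\mathcal P$ is a linear combination of symbols $(-ie\cdot\xi)^\beta$. For $\beta\notin\N$ this follows from the linear independence of $(iu)^\beta$ and $(-iu)^\beta$. A partition of unity gives Schwartz functions $K^P$, with $\widehat{K^P}$ compactly supported in $\{P\ne0\}$, such that
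\begin{equation}\label{ell}
2^{j\beta}f_j=\sum_{P\in\mathcal P}K^P_{(j)}*P(D)V_mf,\qquad m>j .
\end{equation}

The next lemma is a standard realization result (cf. \cite{KT}).

\begin{lemma}\label{real}
Let $g\in L_1+L_\infty$, $f\in X$ and $w_j=\omega_\beta(f,2^{-j})_X$.

{\rm(a)} If $h=|h|e$ and $0<2^j|h|\le1$, then $\|\Delta_h^\beta V_jg\|_X\approx|h|^\beta\|\partial_e^\beta V_jg\|_X$.

{\rm(b)} If $\widehat g$ is supported in $\{|\xi|\le\frac322^j\}$, then $\Delta_h^\beta g\prec C\min(1,2^j|h|)^\beta g$ and $\|g\|_\infty\lesssim g^{**}(\tau_j)$.

{\rm(c)} $w_j\approx\|f-V_jf\|_X+2^{-j\beta}\sup_e\|\partial_e^\beta V_jf\|_X$, and $w_j\lesssim2^{(i-j)\beta}w_i$ for $i\ge j$.
\end{lemma}

\begin{proof}
For $|u|<2\pi$ we have $(1-e^{iu})^\beta=(-iu)^\beta\varrho(u)$, where $\varrho$ is smooth and has no zeros. The symbols $\varrho^{\pm1}(h\cdot\xi)\eta(2^{-j-1}\xi)$ have kernels uniformly bounded in $L_1$. This proves (a), and (b) follows from $g=V_{j+1}g$.

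By (a) and \eqref{ell}, $\|f_j\|_X\lesssim2^{(i-j)\beta}w_i$ for $i\ge j$. The average of $\Delta_h^\beta g$ over $|h|\le2^{-j}$ is $g+K_{(j)}*g$ with a fixed $K\in L_1$. Choose $m\ge1$ with $\|K-V_{m-1}K\|_1\le1/2$, and take $g=f-V_{j+m}f$. Since $V_{j+m-1}g=0$, we get $\|g\|_X\le Cw_j+\frac12\|g\|_X$. Adding $f_{j+1},\dots,f_{j+m}$ gives $\|f-V_jf\|_X\lesssim w_j$. Together with (a), this proves the equivalence in (c). The last assertion follows from this equivalence, the bound for $\|f_j\|_X$, and $V_j=V_jV_i$ for $i>j$.
\end{proof}

We also need a discretization of Oskolkov's type (cf. \cite{BK}).

\begin{lemma}\label{disc}
Let $\omega_j>0$ be non-increasing with $2^{j\beta}\omega_j$ non-decreasing. Every finite interval of integers splits into intervals $B$, called blocks, none containing both $J$ and $J+1$, with the following properties. On each block either $\omega_j$ {\rm(}type $0${\rm)} or $2^{j\beta}\omega_j$ {\rm(}type $1${\rm)} varies by a factor at most $2$. If $j_B=\max B$ for type $0$ and $j_B=\min B$ for type $1$, then
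\begin{equation}\label{osk}
\sum_B\min(1,2^{j_B-k})^\beta\omega_{j_B}\lesssim\omega_k,\qquad k\in\Z .
\end{equation}
\end{lemma}

\begin{proof}
Start a new block as soon as both sequences have changed by a factor at least $2$ since the start of the current block. Then split at most one block at $J$. The parts of \eqref{osk} with $j_B\ge k$ and $j_B<k$ are dominated by geometric series.
\end{proof}

The following estimate allows us to avoid assumptions on the upper Boyd index.

\begin{lemma}\label{key}
Suppose that $n\ge2$ or $\beta\notin\N$. Let $f\in L_1+L_\infty$ and $u=\sum_P|P(D)V_mf|$. Then, for $\varepsilon>0$ and $l\ge0$,
\[
G_l:=\sup_{i<m-l}2^{(i+l)\beta}f_{i+l}^{**}(\tau_i)\chi_i\prec C_\varepsilon2^{\varepsilon l}u .
\]
\end{lemma}

\begin{proof}
We may assume $u\ne0$. Choose $q>1$ with $n/q'<\min(\varepsilon,1)$, fix $t>0$, and put $a=u^{**}(t)$. It suffices to find $v_j\ge0$, $j<m$, such that
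\begin{equation}\label{split}
2^{j\beta}|f_j|\le Ca+v_j,\qquad\sum_j2^{-jn/q'}\|v_j\|_q\lesssim ta .
\end{equation}
Indeed, then $G_l\le Ca+\sum_iv_{i+l}^{**}(\tau_i)\chi_i$. The last sum has $L_1$-norm at most $\sum_i\tau_i^{1/q'}\|v_{i+l}\|_q\lesssim2^{\varepsilon l}ta$, so $G_l^{**}(t)\lesssim2^{\varepsilon l}a$. We prove \eqref{split} for each term of \eqref{ell}.

Let $\beta\in\N$ and $n\ge2$. The term has the form $K_{(j)}*\partial_kg$, where $g\in W_1^1+W_\infty^1$ is a derivative of $V_mf$ of order $\beta-1$. The DeVore--Scherer theorem \cite{DS} states that
\[
K(g,t;W_1^1,W_\infty^1)\approx\int_0^t(g^*+|\nabla g|^*).
\]
Applying it to $g(R\,\cdot)$ at $tR^{-n}$ with $R$ large, we obtain $g=g_0+g_1$ with $g_0\in W_1^1$, $\|\nabla g_0\|_1\lesssim ta$ and $\|\nabla g_1\|_\infty\lesssim a$. Take $v_j=|K_{(j)}*\partial_kg_0|$. Since $\partial_kK$ has mean zero, $\|v_j\|_q\lesssim2^j\omega_1(g_0,2^{-j})_{L_q}$. Now \eqref{split} follows from Kolyada's inequality \cite{K88,K07}
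\[
\int_0^\infty y^{n/q'-1}\omega_1(g_0,y)_{L_q}\frac{dy}y\lesssim\|\nabla g_0\|_1,\qquad n\ge2,\quad1<q<\frac n{n-1}.
\]

For $\beta\notin\N$ we use the classical subharmonicity argument of Hardy and Littlewood. Let, say, $P=(\xi_1)_+^\beta$ and $g=P(D)V_mf$, and let $\Pi_y$ be the Poisson integral in $x_1$. On every line parallel to the first axis, $\Pi_yg$ is a bounded analytic function of $x_1+iy$. Hence
\[
|\Pi_yg|\le(\Pi_y|g|^{1/2})^2\le2a+2(\Pi_yF)^2,\qquad F=(|g|-a)_+^{1/2},
\]
and $\|F\|_2^2\le ta$. Write $K^P_{(j)}*g=K_{(j)}*\Pi_{2^{-j}}g$ with $\widehat K=e^{\xi_1}\widehat{K^P}$, and take $v_j=2|K_{(j)}|*(\Pi_{2^{-j}}F)^2$. Young's inequality with mixed norms gives
\[
2^{-jn/q'}\|v_j\|_q\lesssim\int_{\R^{n-1}}2^{-j/q'}\|\Pi_{2^{-j}}F(\cdot,x')\|_{2q}^2\,dx' .
\]
On a fixed line, let $F^k$ be the part of $F$ with frequencies $2^k\le|\xi_1|<2^{k+1}$. By Nikol'skii's inequality,
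\[
2^{-j/(2q')}\|\Pi_{2^{-j}}F\|_{2q}\lesssim\sum_k2^{(k-j)/(2q')}e^{-2^{k-j}}\|F^k\|_2 .
\]
The right-hand side is a convolution with an $\ell_1$ sequence. Squaring, summing in $j$ and integrating in $x'$ gives \eqref{split}.
\end{proof}

\section{General inequalities for Haar series}
\subsection{Nested intervals}

\begin{lemma}\label{nest}
Let $(c_j)$ be a finite non-negative sequence.

{\rm(a)} $\big\|\sum_mc_m\chi_{(0,2^{-m})}\big\|_Y\le6\max_{\epsilon=0,1}\big\|\sum_{m\equiv\epsilon\,(2)}c_m\h_{(0,2^{-m})}\big\|_Y$.

{\rm(b)} If $\|\sum_j\min(1,2^jt)^\beta c_j\chi_j\|_X\le\omega(t)$ for all $t$, then $\|\sum_j\lambda_jc_j\chi_j\|_Y\le6M(\delta)$.

{\rm(c)} There are $c_j'\in\{0,c_j\}$ such that $\sum c_j'\chi_j\le2\sup_jc_j\chi_j$ and, for every $\gamma>0$, $\sum2^{-j\gamma}c_j\chi_j\le C_\gamma\sum2^{-j\gamma}c_j'\chi_j$.
\end{lemma}

\begin{proof}
Restrict the sums in (a) to one parity class. For $m$ in this class, the first sum is constant on $(2^{-m-2},2^{-m})$ and coincides with the second on the first third of this interval. This gives (a), and hence (b). For (c), keep the first non-zero term, and then successively keep each term exceeding twice the last one kept.
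\end{proof}

\subsection{Changing the levels of a Haar series}
Let $E_m$ be averaging over the dyadic intervals of length $2^{-m}$. Put $D_m=E_{m+1}-E_m$ and $r_m=\sum_{|I|=2^{-m}}\h_I$. The projection $D_m$ is a contraction on every r.i. space. Our goal is Lemma \ref{shift}, which serves as a substitute for unconditionality of the Haar system.

\begin{lemma}\label{one}
Let $l,L\ge0$, and let $a$ have bounded support, with $0\le a\le1$ and $\|a\|_1\le1$. There is a function $\psi$ with bounded support such that $\|\psi\|_1+\|\psi\|_\infty\le C$ and
\[
(D_m\psi)^*\ge(D_{m+l}a)^*,\qquad0\le m\le L .
\]
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Fix $m$, and put $x=E_{m+l}a$ and $v=|D_{m+l}a|\le x$. Call the dyadic intervals of length $\epsilon=2^{-\lfloor m/2\rfloor}$ strips. We rearrange the pair $(x,v)$ by permuting intervals of length $2^{-m-l}$. First make $x$ non-increasing. Then permute within each strip to make $v$ non-increasing there. Let $x_m$ be the supremum of $x$ on each strip, and $v_m$ the supremum of $v$ on each dyadic interval of length $2^{-m}$. Then $v\le v_m\le x_m\le1$, and telescoping gives
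\[
\|x_m-x\|_1\le\epsilon,\qquad\|v_m-v\|_1\le2^{-m}\epsilon^{-1}\|x_m\|_1\lesssim2^{-m/2}.
\]

Put $y_m=x_m+v_mr_m$. This function is equimeasurable with $x_m+v_mr_{m+l}$, while $x+vr_{m+l}$ is equimeasurable with $E_{m+l+1}a$. Thus both $y_m^*$ and $x_{m+1}^*$ lie within $C2^{-m/2}$ of $(E_{m+l+1}a)^*$ in $L_1$. Both $y_m$ and $x_{m+1}$ are non-negative and constant on dyadic intervals of length $2^{-m-1}$. Permuting these intervals in the pair $(x_{m+1},v_{m+1})$, successively for $m=0,\dots,L-1$, we can therefore arrange that
\[
z_m:=y_m-x_{m+1}\quad\text{satisfies}\quad\|z_m\|_1\lesssim2^{-m/2}.
\]

Call a dyadic interval a \emph{root} if it has length $1$, or if it has length $2^{-m-1}$, $0\le m<L$, and $|z_m|>2^{-m/4}$ on it. By Chebyshev's inequality, the roots of the second kind have bounded total length. For a root $R$ of length $2^{-k}$ put
\[
\psi_R=x_k\chi_R+\sum_{m=k}^L\sum_Iv_m\h_I,
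\]
where $I$ runs over the dyadic intervals of length $2^{-m}$ for which $R$ is the smallest root containing $I$. At a given point of $R$, the levels which occur form an interval $k\le m\le m'$, and
\[
\psi_R=y_{m'}+\sum_{k\le m<m'}z_m .
\]
Here $|z_m|\le2^{-m/4}$, and either $m'=L$ or the point lies in a root of length $2^{-m'-1}$. Each point and level belong to just one $R$. Hence $|\psi_R|\le C$ and
\[
\sum_R\|\psi_R\|_1\le\|y_L\|_1+2\sum_{|R|<1}|R|+\sum_m\|z_m\|_1\le C .
\]
Translate the finitely many non-zero $\psi_R$ by integers into distinct unit intervals, and let $\psi$ be their sum. Every term $v_m\h_I$ occurs, translated, in $D_m\psi$. Thus $(D_m\psi)^*\ge v_m^*$.
\end{proof}

\begin{lemma}\label{shift}
Let $(a_m)$ be a finite non-negative sequence and
\[
S=\sup\Big\{\Big\|\sum_md_m\Big\|_Y:\ d_m\in\HH_m,\ \|d_m\|_X\le a_m\Big\}.
\]
Let $l\in\Z$, $e_m\in\HH_{m+l}$ and $\|e_m\|_X\le a_m$. If $l>0$, assume also that $\|e_m\|_\infty\le a_m/\varphi_X(2^{-m})$. Then $\|\sum e_m\|_Y\le CS$ with an absolute constant $C$.
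\end{lemma}

\begin{proof}
If $l\le0$, compress the functions by the factor $2^{|l|}$ and place $2^{|l|}$ copies side by side. This gives $d_m\in\HH_m$ with the same joint distribution as the $e_m$.

Let $l>0$. It suffices to estimate $\int u\sum e_m$ for bounded $u\ge0$ with bounded support and $\|u\|_{Y'}\le1$. Let $\Omega_k$ be the union of the maximal dyadic intervals on which the mean of $u$ exceeds $2^k$, and let $\mu_k=\int_{\Omega_k}u$. Since $|\Omega_k|\le2^{-k}\mu_k$, we have $2^k\chi_{(0,2^{-k}\mu_k)}\prec u$.

Choose $k_0$ such that $\Omega_{k_0}$ contains every dyadic $I$ with $\int_Iu>0$ and $|I|=2^{-m-l}$, $a_m\ne0$. Split the integers $k\ge k_0$ with $\mu_k>0$ into maximal runs $[k_i,k_{i+1})$ on which $2^{\lfloor\log_2\mu_k\rfloor}$ has a constant value. Write this value as $b_is_i$, where $b_i=2^{k_{i+1}-1}$. Then $b_i\chi_{(0,s_i)}\prec u$. At each step $b_i$ at least doubles and $b_is_i$ at least halves. Consequently $\sum_ib_i\min(t,s_i)\le4\int_0^tu^*$, that is,
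\begin{equation}\label{layers}
\sum_ib_i\chi_{(0,s_i)}\prec4u .
\end{equation}

Let $u_i$ be obtained from $u\chi_{\Omega_{k_i}}$ by averaging over the maximal intervals of $\Omega_{k_{i+1}}$. Then $0\le u_i\le4b_i$ and $\|u_i\|_1\le2b_is_i$. Say that $I$ has class $i$ if $I\subset\Omega_{k_i}$ and $I\not\subset\Omega_{k_{i+1}}$. For such $I$ we have $\int u\h_I=\int u_i\h_I$.

By Lemma \ref{one}, rescaled by the power of two $s_i$, there are $\psi_i\prec Cb_i\chi_{(0,s_i)}$ with $(D_m\psi_i)^*\ge(D_{m+l}u_i)^*$ whenever $a_m\ne0$ and $2^{-m}\le s_i$. Translate the $\psi_i$ into distinct, sufficiently long dyadic intervals, and let $\psi$ be their sum. By \eqref{layers}, $\|\psi\|_{Y'}\lesssim1$.

For $a_m\ne0$ write $D_{m+l}u=p_m+q_m$, where $q_m$ collects the Haar terms of the classes $i$ with $s_i<2^{-m}$. Different classes contribute disjointly supported terms, so
\[
p_m^*\le(D_m\psi)^*,\qquad\|q_m\|_1\le\sum_{s_i<2^{-m}}2b_is_i\lesssim\int_0^{2^{-m}}u^* .
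\]
Therefore
\[
\Big|\int u\sum e_m\Big|\lesssim\sum_ma_m\|D_m\psi\|_{X'}+\Big\|\sum_m\frac{a_m\chi_{(0,2^{-m})}}{\varphi_X(2^{-m})}\Big\|_Y .
\]
Since $\|D_m\psi\|_{X'}=\sup\{|\int\psi d|:d\in\HH_m,\ \|d\|_X\le1\}$, the first term is at most $S\|\psi\|_{Y'}$. The second is at most $6S$ by Lemma \ref{nest}(a).
\end{proof}

\section{The Ul'yanov inequality between r.i. spaces}
In this section we prove Theorem \ref{main}. We abbreviate $U(\delta),M(\delta),N(\delta)$ to $U,M,N$.

Put $\h^k(x)=\chi_{[0,1)^n}(x)\operatorname{sgn}(\frac12-x_k)$. Bisect a cube of side $2^L$ repeatedly, taking the coordinates in cyclic order starting with $x_k$. This identifies the cube with a dyadic interval. Its dyadic subcubes of side $2^{-j}$ correspond to intervals $I$ of length $\tau_j$, and the copies of $\h^k$ on them correspond to the functions $\h_I$. Thus Section 3 applies to sums of such copies. By the Fatou property, infinitely many terms are allowed at each level.

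\subsection{The upper estimate}
Let $\omega_\beta(f,\cdot)_X\le\omega$ and $|h|\le\delta$. Put $g_j=\Delta_h^\alpha f_j$, so that $g_j\prec C\lambda_jf_j$. As $L\to\infty$, we have $V_L\Delta_h^\alpha f\to\Delta_h^\alpha f$ a.e., and $\Delta_h^\alpha V_{-L}f\to0$ uniformly by Lemma \ref{real}(b). It is therefore enough to estimate $\|\sum_{|j|\le L}g_j\|_Y$ for $L>|J|$.

\emph{Step 1. Passage to Haar series.} We average over translated dyadic grids, an idea familiar from \cite{P,V}. The Fourier transform of $\h^k$ does not vanish when $\xi_k\ne0$ and $|\xi|<2\pi$. Hence there are Schwartz functions $K^k$ with $\frac1n\sum_k\widehat{\h^k}\widehat{K^k}=1$ near $\{\frac12\le|\xi|\le\frac32\}$. For $y=(k,z)\in\{1,\dots,n\}\times[0,2^L)^n$ put
\[
d_j^y(x)=\sum_{\nu\in\Z^n}(K^k_{(j)}*g_j)(z+2^{-j}\nu)\,\h^k(2^j(x-z)-\nu).
\]
The mean of this function in $z$ is $\h^k_{(j)}*K^k_{(j)}*g_j$. The map $g_j\mapsto d_j^y$ is uniformly bounded on $L_1$ and $L_\infty$. So, writing $\mathbb E$ for the mean in $y$,
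\begin{equation}\label{rep}
g_j=\mathbb E\,d_j^y,\qquad d_j^y\prec C\lambda_jf_j .
\end{equation}

Put $\omega_j=\inf_i\max(1,2^{(i-j)\beta})\,\omega_\beta(f,2^{-i})_X$. By Lemma \ref{real}(c), $\omega_j\approx\omega_\beta(f,2^{-j})_X$. If some $\omega_j$ vanishes, then all $f_j$ vanish. Otherwise apply Lemma \ref{disc} to $[-L,L]$. By \eqref{osk},
\begin{equation}\label{adm}
\sum_B\min(1,2^{j_B}t)^\beta\omega_{j_B}\lesssim\omega(t),\qquad t>0 .
\end{equation}
Call $B$ \emph{low} if $\max B\le J$, and \emph{high} otherwise. Write $\tau_B=\tau_{j_B}$ and
\[
g_B=\sum_{j\in B}g_j,\qquad a_B=\lambda_{j_B}\omega_{j_B},\qquad A_B=a_B/\varphi_X(\tau_B).
\]
By \eqref{adm} and Lemma \ref{nest}(b),
\begin{equation}\label{basic}
\Big\|\sum_Bd_B\Big\|_Y+\Big\|\sum_BA_B\chi_{j_B}\Big\|_Y\lesssim M
\quad\text{if }d_B\in\HH_{j_Bn},\ \|d_B\|_X\le a_B .
\end{equation}

\emph{Step 2. High blocks of type $0$.} List these blocks in increasing order as $B_1,B_2,\dots$, and put $\tau_{B_0}=\infty$. By Lemma \ref{real}, they satisfy $\|g_B\|_X\lesssim a_B$ and $\|g_B\|_\infty\lesssim A_B$. By \eqref{osk}, $G_k=\sum_{i\ge k}g_{B_i}^*$ satisfies $\|G_k\|_X\lesssim a_{B_k}$. Moreover,
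\[
\sum_ig_{B_i}^*\le C\sum_iA_{B_i}\chi_{j_{B_i}}+\sum_kG_k\chi_{[\tau_{B_k},\tau_{B_{k-1}})}.
\]
Choose disjointly supported $d_{B_k}\in\HH_{j_{B_k}n}$ with Haar coefficients $G_k(\nu\tau_{B_k})$, $1\le\nu\le\nu_0$. Then $d_{B_k}^*\le G_k$. In the limit $\nu_0\to\infty$, the rearrangement of $\sum d_{B_k}$ dominates that of the last sum above. Hence \eqref{basic} gives $\|\sum_ig_{B_i}\|_Y\lesssim M$.

If $\alpha\ge\beta$, the same argument handles all low blocks together. Indeed, their sum $g=\Delta_h^{\alpha-\beta}(V_J-V_{-L-1})\Delta_h^\beta f$ satisfies $\|g\|_X\lesssim\omega_J$ and $\|g\|_\infty\lesssim\omega_J/\varphi_X(\tau_J)$. Also $\lambda_J\approx1$ and $\min(1,2^Jt)^\beta\omega_J\lesssim\omega(t)$, so we may use the single level $Jn$. From now on, low blocks are considered only when $\alpha<\beta$.

\emph{Step 3. Low blocks of type $0$.} If $j=j_B-l\in B$, then $\|d_j^y\|_X\lesssim2^{-l\alpha}a_B$. Fix $l\ge0$ and $y$. By Lemma \ref{shift} and \eqref{basic}, the sum of these terms over $B$ has $Y$-norm at most $C2^{-l\alpha}M$. Summing in $l$ and averaging in $y$ gives the bound $CM$.

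\emph{Step 4. Blocks of type $1$.} We treat high and low blocks separately, putting $\gamma=\beta$ for high blocks and $\gamma=\beta-\alpha$ for low ones. On $B$, the sequence $\lambda_j2^{-j\beta}$ is proportional to $2^{-j\gamma}$. For $j=j_B+l\in B$ we have $\|d_j^y\|_X\le C_02^{-l\gamma}a_B$.

Write $d_j^y=p_j^y+e_j^y$, where $p_j^y$ consists of the Haar terms whose coefficients exceed $C_02^{-l\gamma}A_B$ in modulus. For each $l$, Lemma \ref{shift} applies to the functions $e^y_{j_B+l}$. Their total contribution is at most $C\sum_l2^{-l\gamma}M\lesssim M$. It remains to estimate the sum of the functions
\[
p_B=\mathbb E\sum_{j\in B}p_j^y .
\]
The support of $p_j^y$ has measure at most $\tau_B$, and $(p_j^y)^*$ is constant on $(0,\tau_j)$. By \eqref{rep}, $(p_j^y)^*\lesssim\lambda_j\sum_{i=j_B}^jf_j^{**}(\tau_i)\chi_i$. Hence
\begin{equation}\label{peak}
p_B\prec C\sum_{i\in B}\lambda_i2^{-i\beta}c_i\chi_i,\qquad
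c_i=\sum_{j\in B,\,j\ge i}2^{-(j-i)\gamma}2^{j\beta}f_j^{**}(\tau_i).
\end{equation}
Let $u_B=\sum_P|P(D)V_{1+\max B}f|$. By Lemma \ref{real}(c), $\|u_B\|_X\lesssim2^{j_B\beta}\omega_{j_B}$.

If $n\ge2$ or $\beta\notin\N$, Lemma \ref{key} with $\varepsilon=\gamma/2$ gives
\begin{equation}\label{sup}
\big\|\sup_{i\in B}c_i\chi_i\big\|_X\lesssim2^{j_B\beta}\omega_{j_B}.
\end{equation}
In each block replace $c_i$ by the $c_i'$ of Lemma \ref{nest}(c). The bound for $p_B$ in \eqref{peak} remains valid. By \eqref{sup} and \eqref{adm},
\[
\Big\|\sum_B\sum_{i\in B}\min(1,2^it)^\beta2^{-i\beta}c_i'\chi_i\Big\|_X
\lesssim\sum_B\min(2^{-j_B},t)^\beta2^{j_B\beta}\omega_{j_B}\lesssim\omega(t).
\]
Lemma \ref{nest}(b) now gives $\|\sum_Bp_B\|_Y\lesssim M$.

\emph{Step 5. The case $n=1$, $\beta\in\N$.} By \eqref{ell}, $c_i\lesssim u_B^{**}(\tau_i)$. If $g\mapsto g^{**}$ is bounded on $X$, this implies \eqref{sup}, and so $U\lesssim M$. For general $X$ we distinguish three cases.

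If $\gamma<1$, we are in the exceptional case and the blocks are low. Use the functions $2^{-j_B\beta}u_B$, at the indices $j_B$, in the definition of $N$. Then \eqref{adm} and \eqref{peak} give $\|\sum p_B\|_Y\lesssim N$.

If $\gamma>1$, then \eqref{peak} and $u_B^{**}(\tau_i)\le2^{i-j_B}u_B^{**}(\tau_B)$ give $p_B\prec CA_B\chi_{j_B}$, and \eqref{basic} applies.

If $\gamma=1$, then either $B$ is high and $\beta=1$, or $B$ is low and $\alpha=\beta-1$. The function $v=\sum_{j\in B}f_j^{(\beta-1)}$ satisfies
\[
\|v\|_X+\tau_B\|v'\|_X\lesssim2^{j_B(\beta-1)}\omega_{j_B},\qquad
\|v\|_\infty\le v^{**}(\tau_B)+\tau_B(v')^{**}(\tau_B).
\]
In both situations $\|g_B\|_\infty\lesssim\delta^{\beta-1}\|v\|_\infty\lesssim A_B$. Since $\sum_{j\in B}\|e_j^y\|_\infty\lesssim A_B$, we get $\|p_B\|_\infty\lesssim A_B$. Also $\|p_j^y\|_1\le\tau_B(d_j^y)^{**}(\tau_B)$, so $\|p_B\|_1\lesssim\tau_BA_B$. Again $p_B\prec CA_B\chi_{j_B}$. This completes the proof that $U\lesssim M+N$.

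\subsection{The lower estimate}
We first prove $M\lesssim U$, by the classical device of averaging over a group of symmetries.

Let $\widehat\psi=\theta\,\widehat{\h^1}$, where $\theta\ge0$ is a non-zero smooth function supported in $\{\xi_1>0,\ \frac34<|\xi|<1\}$. By Plancherel's theorem, $c_0=\int\psi\h^1$ and $c_1=\int(\partial_{e_1}^\alpha\psi)\h^1$ are non-zero. For $Q=2^{-j}(\nu+[0,1)^n)$ put $\psi_Q=\psi(2^j\cdot-\nu)$ and $\h_Q=\h^1(2^j\cdot-\nu)$. Define a linear map by $\mathcal S\h_Q=\psi_Q$. The operator
\[
T=c_0^{-1}(\mathrm{Id}-V_J)+c_1^{-1}\delta^\alpha\partial_{e_1}^\alpha V_J
\]
satisfies $\int(T\psi_Q)\h_Q=\lambda_j|Q|$. By Lemma \ref{real}(c), $\|Tf\|_Y\lesssim\omega_\alpha(f,\delta)_Y$ for Schwartz functions $f$.

Transfer an admissible sequence $(d_j)$ to $[0,2^L)^n$, with $L$ large. Let $\mathcal G$ be the automorphism group of the bisection tree, stopped at boxes of measure $\tau_L/2$. It acts by permuting these boxes. For $\pi\in\mathcal G$ put $f^\pi=\sum_j\mathcal S(d_j\circ\pi)$. We have $\mathcal S(d_j\circ\pi)\prec Cd_j$, so Lemma \ref{real}(b) and admissibility give $\omega_\beta(f^\pi,t)_X\lesssim\omega(t)$. Hence $\|Tf^\pi\|_Y\lesssim U$.

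Consider the $\mathcal G$-invariant bilinear form
\[
\Lambda(u,v)=\frac1{|\mathcal G|}\sum_\pi\int T\mathcal S(u\circ\pi)\,(v\circ\pi).
\]
Given two distinct Haar functions of the tree, interchange the halves of the smaller support (of either support, if the sizes are equal). This changes the sign of one function and fixes the other. So $\Lambda(\h_Q,v)=0$ if $v$ is a Haar function other than $\h_Q$, and likewise if $v$ is constant. Moreover $\Lambda(\h_Q,\h_Q)=\lambda_j|Q|$. Thus, for every $v$ constant on the smallest boxes,
\[
\Big|\int v\sum\lambda_jd_j\Big|=\Big|\Lambda\Big(\sum d_j,v\Big)\Big|\lesssim U\|v\|_{Y'} .
\]
This proves $M\lesssim U$.

It remains to prove $N\lesssim U$ in the exceptional case. Put $\gamma=\beta-\alpha\in(0,1)$, and let $(g_j)_{j\le J}$ be as in the definition of $N$. Regard $G_j=g_j^*\chi_j$ as a function on $\R$, and put
\[
f=\sum_jK_{(j)}*G_j,\qquad\widehat K(\xi)=(1-\eta(\xi))(i\xi)^{-\beta}.
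\]
Since $K\in L_1$ and $K^{(\beta)}$ is a finite measure, $\omega_\beta(f,t)_X\lesssim\omega(t)$.

Write $|\xi|^{-\gamma}(1-\eta)=\widehat\Phi+\widehat\Psi$ with $\widehat\Phi=(1+\xi^2)^{-\gamma/2}$. The Bessel kernel $\Phi$ is positive, and $\Phi(x)\gtrsim|x|^{\gamma-1}$ for $|x|\le2$. Also $\Psi\in L_1\cap L_\infty$, because $\widehat\Psi\in W_2^1\cap L_1$. Let $W\ge0$ be the Fej\'er kernel, with $\widehat W=(1-|\xi|)_+$. As $\alpha\notin\N$, the symbol $(i\xi)^\beta|\xi|^{-\gamma}$ is a linear combination of $(\pm i\xi)^\alpha$. So Lemma \ref{real}(a) with $h=\pm\delta$ gives
\[
\Big\|W_{(J)}*\sum_j\lambda_j(\Phi+\Psi)_{(j)}*G_j\Big\|_Y\lesssim U .
\]
We have $\Psi_{(j)}*G_j\prec Cg_j^{**}(\tau_j)\chi_j$. By Lemma \ref{nest}(b), these terms contribute at most $CM\lesssim U$. Finally, $\Phi_{(j)}\gtrsim2^{j\gamma}\sum_{i\ge j}2^{i(1-\gamma)}\chi_{[-2\tau_i,2\tau_i]}$, whence
\[
\lambda_jW_{(J)}*\Phi_{(j)}*G_j\gtrsim\sum_{j\le i\le J}\lambda_i2^{(j-i)\beta}g_j^{**}(\tau_i)\chi_i .
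\]
Thus $N\lesssim U$, and Theorem \ref{main} is proved.\qed

\section{The sharp Ul'yanov inequality and weighted Lorentz spaces}
If $d\in\HH_{jn}$, then $d^*$ is constant on $(0,\tau_j)$. Therefore
\begin{equation}\label{step}
d^*\le\sum_{l\ge0}d^*(\tau_{j-l+1})\chi_{j-l}.
\end{equation}
For $g\ge0$ put $c_j(g)=\int_{\tau_{j+1}}^{\tau_j}g(u)\,du/u$. Then
\begin{equation}\label{cj}
H_\sigma g\le\sum_j2^{-j\sigma}c_j(g)\chi_j,\qquad
\|(c_j(g)\varphi_X(\tau_j))\|_{\ell_s}\lesssim\|\varphi_Xg\|_{L_s(du/u)} .
\end{equation}
Also $\sup_jc_j(g)\chi_j\prec Cg$, since this map is bounded on $L_1$ and $L_\infty$.

\begin{proof}[Proof of Theorem \ref{crit}]
Put $\alpha=\kappa$ and $\beta=\kappa+\sigma$.

\emph{Necessity.} By \eqref{sharp} and Theorem \ref{main}, $M(\delta)+N(\delta)\lesssim\|t^{-\sigma}\omega\|_{L_s((0,\delta),dt/t)}$ for every measurable $\omega$. Let $(c_j)$ be a finite non-negative sequence. Apply Lemma \ref{nest}(b) to $2^{-j\beta}c_j$, with $\omega(t)=t^\beta\|\sum c_j\chi_j\|_X$ and $\delta$ small. This gives $\|\sum2^{-j\sigma}c_j\chi_j\|_Y\lesssim\|\sum c_j\chi_j\|_X$. By Lemma \ref{nest}(c), the last sum may be replaced by $\sup_jc_j\chi_j$. Taking $c_j=c_j(g)$ and using the Fatou property, we get $\|H_\sigma g\|_Y\lesssim\|g\|_X$.

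In the exceptional case, use also the single function $g_j=2^{-j\beta}g$ in $N(\delta)$, with $\omega(t)=t^\beta\|g\|_X$. Letting $j\to-\infty$ and $\delta\to0$ gives the modified form of (i).

Next apply Lemma \ref{nest}(b) to $2^{-j\sigma}c_j$, with $\delta$ large and
\[
\omega(t)=\sum_j\min(1,2^jt)^\beta2^{-j\sigma}c_j\varphi_X(\tau_j).
\]
Since $0<\sigma<\beta$, Young's inequality gives
\begin{equation}\label{ii}
\Big\|\sum_j2^{-j\sigma}c_j\chi_j\Big\|_Y\lesssim\|(c_j\varphi_X(\tau_j))\|_{\ell_s}.
\end{equation}
By \eqref{cj}, this implies (ii).

\emph{Sufficiency.} Condition (ii) for $g=\sum c_j\chi_{(\tau_j,\tau_{j-1})}$ gives \eqref{ii}. Let $\omega=\omega_\beta(f,\cdot)_X$, and let $(d_j)$ be admissible. Then $\|d_j\|_X\le\omega(2^{-j})$, so \eqref{step} and \eqref{ii} yield
\[
\Big\|\sum_{j>J}d_j\Big\|_Y\lesssim\sum_{l\ge0}2^{-l\sigma}\big\|(2^{j\sigma}\omega(2^{-j}))_{j>J}\big\|_{\ell_s}.
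\]
The non-increasing function $G=\sum_{j\le J}2^{j\beta}d_j^*$ satisfies $\|G\|_X\le\delta^{-\beta}\omega(\delta)$. By \eqref{step},
\[
\sum_{j\le J}\lambda_jd_j^*(t)\lesssim\delta^\kappa\sum_i2^{-i\sigma}G(\tau_{i+1})\chi_i(t)\lesssim\delta^\kappa H_\sigma G(4^{-n}t).
\]
By (i), the $Y$-norm of this function is at most $C\delta^{-\sigma}\omega(\delta)$. In the exceptional case, the same computation bounds the norm defining $N(\delta)$ by
\[
C\delta^\kappa\sum_{j\le J}2^{j\beta}\|H_\sigma(g_j^{**})\|_Y\lesssim\delta^{-\sigma}\omega(\delta).
\]
Since $\omega(2t)\lesssim\omega(t)$, all these bounds are dominated by the right-hand side of \eqref{sharp}. Theorem \ref{main} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lor}]
The boundedness of $H_\sigma$ was shown above to be necessary in all cases. Conversely, it implies both forms of (i), because $w\in B_r$. For $g\ge0$ put $G=\sup_jc_j(g)\chi_{j-1}$. Then $H_\sigma g\lesssim H_\sigma G$ and
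\[
\|G\|_X^r\lesssim\sum_jc_j(g)^r\int_0^{\tau_{j-1}}w\lesssim\sum_j[c_j(g)\varphi_X(\tau_j)]^r .
\]
By \eqref{cj}, (ii) holds with $s=r$.

By duality, $H_\sigma:X\to Y$ is bounded exactly when $\|t^{\sigma/n}g^{**}\|_{X'}\lesssim\|g\|_{Y'}$. The left-hand side is an r.i. norm if it is finite at $\chi_{(0,1)}$. Otherwise no r.i. space $Y$ satisfies this inequality.
\end{proof}

\section{The optimal inequality between Lorentz--Karamata spaces}

\begin{proof}[Proof of Theorem \ref{LK}]
Since $p>1$, Theorem \ref{main} gives $U(\delta)\approx M(\delta)$. By the discrete Hardy inequality,
\begin{equation}\label{hardy}
\Big\|\sum c_j\chi_j\Big\|_X\approx\|(c_j\varphi_X(\tau_j))\|_{\ell_r},\qquad c_j\ge0,
\end{equation}
and similarly for $Y$. Put $v_j=\varphi_Y(\tau_j)/\varphi_X(\tau_j)\approx2^{j\sigma}b(2^{-j})$. Then $v_{j-l}\lesssim2^{-l\sigma/2}v_j$ for $l\ge0$.

We claim that $M(\delta)$ is equivalent to the supremum of $\|(\lambda_jv_ja_j)\|_{\ell_s}$ over finite non-negative sequences with
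\begin{equation}\label{c1}
\|(\min(1,2^jt)^\beta a_j)\|_{\ell_r}\le\omega(t),\qquad t>0 .
\end{equation}
The lower bound follows from Lemma \ref{nest}(b) and \eqref{hardy}. For the upper bound, let $(d_j)$ be admissible. For each $l\ge0$, the numbers $a_j^l=d_j^*(\tau_{j-l+1})\varphi_X(\tau_{j-l})$ satisfy \eqref{c1} up to a constant, by \eqref{hardy}. By \eqref{step},
\[
\Big\|\sum\lambda_jd_j\Big\|_Y\lesssim\sum_l\|(\lambda_jv_{j-l}a_j^l)_j\|_{\ell_s}\lesssim\sum_l2^{-l\sigma/2}\|(\lambda_jv_ja_j^l)_j\|_{\ell_s}.
\]
This proves the claim.

Put $\omega_j=\omega(2^{-j})$ and $\zeta_j=2^{j\beta}\omega_j$. The supremum changes by at most a constant factor if \eqref{c1} is weakened to
\begin{equation}\label{c2}
\|(2^{j\beta}a_j)_{j\le k}\|_{\ell_r}\le\zeta_k,\qquad k\in\Z .
\end{equation}
Indeed, assume \eqref{c2}, so that $a_j\le\omega_j$, and cover the support of $(a_j)$ by the blocks of Lemma \ref{disc}. On a block of type $0$, replace the sequence by the single term $\omega_{j_B}$ at $j_B$. As $\lambda_jv_j$ grows geometrically, this decreases $\|(\lambda_jv_ja_j)\|_{\ell_s}$ by at most a constant factor. On a block of type $1$ we have $\|(2^{j\beta}a_j)_{j\in B}\|_{\ell_r}\le2\zeta_{j_B}$. By \eqref{osk}, the new sequence satisfies \eqref{c1} up to a constant.

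Let $Z_m=\{j:2^m<\zeta_j\le2^{m+1}\}$. Up to constants, \eqref{c2} says that $\|(2^{j\beta}a_j)\|_{\ell_r(Z_m)}\le2^m$ for all $m$. H\"older's inequality and its converse, applied on each $Z_m$, give
\[
M(\delta)\approx\Big\|\Big(2^m\big\|(2^{-j\beta}\lambda_jv_j)\big\|_{\ell_\rho(Z_m)}\Big)_m\Big\|_{\ell_s}.
\]
By the discrete Hardy inequality, $Z_m$ may be replaced by $\{j:\zeta_j>2^m\}$. All the functions involved vary by bounded factors on the intervals $[2^{-j},2^{1-j}]$, so this is \eqref{LK1}.

Finally, let $\beta=\alpha+\sigma$ and $s<\infty$, and put
\[
\Theta(t)=\|\min(u,\delta)^\alpha b(u)\|_{L_\rho((0,t),du/u)}.
\]
By Fubini's theorem, \eqref{LK1} becomes $U(\delta)^s\approx\int_0^\infty[t^{-\beta}\omega(t)]^s\,d\Theta(t)^s$. Since the integrand is non-increasing, $\Theta^s$ may be replaced by an equivalent non-decreasing function. We have
\[
\Theta(t)^s\approx\int_0^{\min(t,\delta)}[u^\alpha b(u)]^s\frac{du}u+\delta^{\alpha s}\|b\|^s_{L_\rho((\delta,t),du/u)},
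\]
where the last term is zero for $t\le\delta$. When $\rho=\infty$, the jump of the last term at $\delta$ is absorbed by the first. This gives \eqref{LK2}.
\end{proof}

\end{document}
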